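\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thma}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\TT{\mathbb T}
\def\fg{\mathfrak g}
\def\ft{\mathfrak t}
\def\fc{\mathfrak c}
\def\fm{\mathfrak m}
\def\fz{\mathfrak z}
\def\fp{\mathfrak p}
\def\fn{\mathfrak n}
\def\Iw{\mathfrak i}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\Du{\mathsf T}
\def\cM{\overline{\mathcal M}_g}
\def\MS{\mathfrak M_\Sigma}
\def\PM{P\overline{\mathfrak M}{}_g^G}
\def\PMo{P\mathfrak M_g^G}
\def\Pic{\mathrm{Pic}}

\begin{document}

\title[Discriminant strata for reductive groups]{Discriminant strata on the space of Hitchin's covers for an arbitrary reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basok computed the classes of the three components of the universal Hitchin discriminant for $\mathrm{GL}(n)$. We find the components, their multiplicities and their integral classes for every reductive group, which answers a question of Baker. These divisors are the first members of a family of strata of arbitrary codimension, indexed by the Jordan classes of the Lie algebra. We show that, over smooth base curves of large enough genus, the class of each stratum is obtained by applying Dunkl operators to a Joseph polynomial. We also compute all the isotypic Hodge classes of the cameral curve.
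\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group of rank $r$, with Lie algebra $\fg$, maximal torus $T$, Cartan subalgebra $\ft$, root system $R$ and Weyl group $W$. Let
\[
\chi=(f_1,\dots,f_r):\fg\to\fc=\ft/W\simeq\C^r
\]
be given by basic invariants of degrees $d_1,\dots,d_r$. We take each $f_i$ to be either a linear function on the centre or an invariant of one simple factor. The Hamiltonians of the $G$-Hitchin system on a curve $\Sigma$ of genus $g\ge2$ take values in $\MS=\bigoplus_iH^0(\Sigma,\omega_\Sigma^{d_i})$. A point $a\in\MS$ defines the \emph{cameral cover}
\[
\widehat\Sigma=\{(x,u)\mid x\in\Sigma,\ u\in\ft\otimes\omega_\Sigma|_x,\ \chi(u)=a(x)\}.
\]
It is branched over the zeros of $\Delta(a)$, where $\Delta=\prod_{\alpha\in R}\alpha$. For $\mathrm{GL}(n)$ the spectral cover is $\widehat\Sigma/S_{n-1}$.

The pairs $(\Sigma,[a])$, where $\Sigma$ is stable and $a\neq0$ is taken up to the scaling $a_i\mapsto t^{d_i}a_i$, form a smooth stack $\PM$. Let $\PMo$ be the open part where $\Sigma$ is smooth, and let $\pi:\cC\to\PM$ be the universal base curve. We write $\phi=c_1(\cL)$ for the tautological class of the projectivization, and $\lambda,\delta$ for the Hodge and boundary classes of $\cM$. Put
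\[
\kappa=12\lambda-\delta,\qquad \psi=c_1(\omega_\pi),\qquad \ell=\psi-\pi^*\phi .
\]
The \emph{universal discriminant} $D\subset\PM$ is the divisor along which $\Delta(a)$ acquires a multiple zero (see Section~\ref{sec:comp}). For $\mathrm{GL}(n)$, Korotkin and Zograf~\cite{KZ} found its class and its decomposition into the boundary, the Maxwell stratum and the caustic. Basok then computed the three classes separately.

\begin{thma}[\cite{KZ}, {\cite[Theorem 2]{Bas}}]\label{th:old}
For $G=\mathrm{GL}(n)$, $n\ge3$, one has $D=D^{(b)}+2D^{(m)}+3D^{(c)}$, and in the rational Picard group
\begin{align*}
[D^{(b)}]&=n(n-1)\bigl((n+1)\kappa-2(g-1)(2n+1)\phi\bigr),\\
[D^{(m)}]&=\tfrac12n(n-1)(n-2)(n-3)\bigl(\kappa-4(g-1)\phi\bigr),\\
[D^{(c)}]&=n(n-1)(n-2)\bigl(\kappa-4(g-1)\phi\bigr).
\end{align*}
\end{thma}

The second formula is printed with $+4(g-1)\phi$ in the preprint~\cite{Bas}. The formula of~\cite{KZ} for $[D]$ forces the sign above. Baker~\cite{Bak} treated $\mathrm{Sp}(2n)$, where he listed six components and computed the classes of three combinations of them. He asked for the extension to all reductive groups. For a fixed curve, the locus of singular cameral covers is also studied in~\cite{Fr}.

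Our first objective is to solve Baker's problem. Call $S\subset R$ \emph{parabolic} if it is the intersection of $R$ with a linear subspace. Let $\fc_S^\circ\subset\fc$ be the image of the set of points of $\ft$ at which exactly the roots of $S$ vanish. In codimension one, a multiple zero of $\Delta(a)$ at $x$ arises in one of two ways.

1) The section $a$ is \textbf{tangent} at $x$ to a stratum of rank one. These strata correspond to the $W$-orbits $o\subset R$. Let $h_o$ be the Coxeter number of the irreducible component of $R$ containing $o$.

2) The section $a$ \textbf{meets} at $x$ a stratum $\fc_S^\circ$ of rank two. Put $m_S=|S|/2$, which is $2,3,4,6$ for the types $A_1\times A_1,A_2,B_2,G_2$. Let $n_S$ be the number of $W$-conjugates of $S$.

Let $Y_o,Y_S\subset\cC$ be the closures of these loci of triples $(\Sigma,x,[a])$ with $\Sigma$ smooth. Put $D_o=\pi_*[Y_o]$ and $D_S=\pi_*[Y_S]$.

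\begin{thma}\label{th:div}
Let $G$ be reductive and $g\ge2$. Then
\[
D=\sum_oD_o+\sum_Sm_SD_S,
\]
where $S$ runs over the conjugacy classes of parabolic subsystems of rank two. In the integral Picard group $\Pic(\PM)$ one has
\begin{align*}
[D_o]&=|o|\,\bigl((h_o+1)\kappa-2(g-1)(2h_o+1)\phi\bigr),\\
[D_S]&=2m_Sn_S\bigl(\kappa-4(g-1)\phi\bigr).
\end{align*}
The $D_o$ and $D_S$ are pairwise distinct prime divisors, unless $g=2$ and $\fg$ has a simple factor $\mathfrak{sl}_2$.
\end{thma}

For $\mathrm{GL}(n)$ this gives Theorem~\ref{th:old}. For $\mathrm{Sp}(2n)$ it separates all six components. For $E_8$ there are three components, of classes $240(31\kappa-122(g-1)\phi)$, $15120(\kappa-4(g-1)\phi)$ and $6720(\kappa-4(g-1)\phi)$. The exception is necessary: for $\mathrm{SL}(2)$ and $g=2$, the squares of Abelian differentials enter $D_o$ with multiplicity two.

Our second objective is to pass to arbitrary codimension. Let $M\supset T$ be a Levi subgroup and $O\subset\fm$ a nilpotent $M$-orbit. Let $\fz$ be the centre of $\fm$, and $\fz^\circ\subset\fz$ the set of elements with centralizer $\fm$. The set $J=G\cdot(\fz^\circ+O)$ is a \emph{Jordan class}, and the Jordan classes partition $\fg$. Put
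\[
k=\operatorname{rank}[\fm,\fm],\qquad b=|R_M^+|-\tfrac12\dim O,
\]
and let $W_J$ be the stabilizer of $O$ in $N_G(M)/M$. Define
\[
Z_J=\overline{\chi\bigl(J+z\fg[[z]]\bigr)}\subset\C[[z]]^r .
\]
Let $D_J\subset\PMo$ be the locus where the Taylor series of $a$ at some point of $\Sigma$ lies in $Z_J$. Thus $D_J$ records the degeneration of the cover caused by a Higgs field whose value at a point has type $J$. The divisors of Theorem~\ref{th:div} are the cases $k+b=2$.

The class of $D_J$ has two ingredients. Let $\fn_M$ be the nilradical of a Borel subalgebra of $\fm$ containing $\ft$. Each component $V$ of $O\cap\fn_M$ has codimension $b$ in $\fn_M$. The $T$-equivariant class of $\overline V$ is a nonzero polynomial $P$ of degree $b$ on $\ft$, the \emph{Joseph polynomial}~\cite{Jo}. Consider the Dunkl operators~\cite{Du} of the whole root system $R$,
\[
\Du_\xi=\psi\nabla_\xi+\ell\sum_{\alpha\in R^+}\alpha(\xi)\,\partial_\alpha,\qquad\partial_\alpha=\frac{1-s_\alpha}{\alpha},
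\]
where $\nabla_\xi$ is the derivative along $\xi\in\ft$ and $\ell,\psi$ are treated as variables. For $\xi$ in the coroot lattice with $P(\xi)\ne0$, put
\[
B_J(\ell,\psi)=\frac{\Du_\xi^{\,b}P}{b!\,P(\xi)}=\psi^b+\cdots .
\]
We will see that this form of degree $b$ depends on neither $\xi$ nor $V$.

Next, regard $O$ as a Jordan class of $[\fm,\fm]$. We will see that $Z_O$ has codimension $b$ in the space of series vanishing at $z=0$. Its equivariant class there, for the rescaling of $z$, is $e_O\psi^b$, where the coefficients of $z^j$ have weight $j\psi$. The positive integer $e_O$ does not depend on $G$ or $g$, and it is multiplicative over the simple factors of $\fm$.

\begin{thma}\label{th:strata}
Let $J$ be a Jordan class with $k+b\ge2$, and let $g\ge b+3$. Then $D_J$ is irreducible of codimension $k+b-1$, and in the Chow ring of $\PMo$
\[
[D_J]=\pi_*\Bigl(\frac{|W|}{|W_J|}\,e_O\;\ell^{\,k}B_J(\ell,\psi)\Bigr).
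\]
\end{thma}

The push-forward is evaluated by $\pi_*(\psi^{i+1}\pi^*\phi^j)=\kappa_i\phi^j$, where the $\kappa_i$ are the Mumford classes. Proposition~\ref{prop:const} gives $e_O$ for all orbits of classical type, and for the zero, subregular and regular orbits of every type. We have no closed formula for the finitely many remaining integers $e_O$ of exceptional type. We also do not compute the Deligne--Mumford boundary terms in codimension greater than one. For $\mathrm{GL}(n)$ the expression under $\pi_*$ is the product~\eqref{eq:gl}.

Finally, we extend the formula of~\cite[Theorem 3]{Bas} for the Hodge class of the spectral cover. Let $\widehat{\mathbb E}$ be the bundle on $\PM$ with fibre $H^0(\widehat\Sigma,\omega_{\widehat\Sigma})$, and let $\bigoplus_j\cH_j$ be the space of $W$-harmonic polynomials on $\ft$.

\begin{thma}\label{th:hodge}
Let $E$ be a representation of $W$ and $m_j(E)=\dim\operatorname{Hom}_W(E,\cH_j)$. Then
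\[
c_1\bigl(\operatorname{Hom}_W(E,\widehat{\mathbb E})\bigr)=(\dim E)\,\lambda+\sum_jm_j(E)\Bigl(\frac{j(j+1)}2\,\kappa-j(2j+1)(g-1)\,\phi\Bigr).
\]
\end{thma}

The main step is Proposition~\ref{prop:local}, which computes the equivariant class of $Z_J$. Several ideas in its proof come from elsewhere. General elements of $O+z\fg[[z]]$ were introduced by Kazhdan and Lusztig~\cite{KL} and studied in~\cite{Sp,Yun}. Codimensions of such strata of arcs are the subject of~\cite{GKM}, and we bound them with an identity used for a related purpose in~\cite{PPY}. The operators in Lemma~\ref{lem:support} are an affine version of the Joseph--Hotta construction~\cite{Jo,Ho}. They are those of Cherednik's difference-rational polynomial representation~\cite{Ch}; see~\cite{OY} for geometric actions of this algebra. Explicit equations of local Hitchin images for classical groups appear in~\cite{Sp,BK,BDDP}.

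Section~\ref{sec:arcs} contains the local computation. In Section~\ref{sec:covers} we transfer it to the space of covers and prove Theorem~\ref{th:strata}. Theorems~\ref{th:div} and~\ref{th:hodge} are proved in Sections~\ref{sec:comp} and~\ref{sec:hodge}.

\section{Varieties of arcs}\label{sec:arcs}

Put $\cA=\C[[z]]^r$. The torus $\TT=(\C^*)^2$ acts by $a_i(z)\mapsto t^{d_i}a_i(uz)$. In this section $\ell,\psi$ denote the characters $t,u$, so the coefficient of $z^j$ in $a_i$ has weight $d_i\ell+j\psi$. A \emph{cylinder defined modulo $z^n$} is the preimage of a closed subset of $\cA/z^n\cA$. Its codimension, its equivariant class and its Chow groups are taken in that quotient. Chow groups in this section have complex coefficients. Only $\fg$ matters here, so we take $G$ to be the product of a torus and an adjoint group, and $M$ to be a standard Levi subgroup.

Let $f:U\to U'$ be a finite equivariant map of torus representations with nonzero weights, of degree $n$ onto its image. Pushing forward the class of the origin gives
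\begin{equation}\label{eq:finite}
[f(U)]=\frac{\prod(\text{weights of }U')}{n\prod(\text{weights of }U)} .
\end{equation}

\subsection{The class of $Z_J$}

\begin{lemma}\label{lem:codim}
There is an integer $b'\ge b$ such that $Z_J$ is an irreducible cylinder, defined modulo $z^{b'+1}$, of codimension at least $k+b'$.
\end{lemma}

\begin{proof}
Fix $e\in O$. Then $Z_J$ is the closure of the image of the affine space $e+\fz+z\fg[[z]]$, so it is irreducible. Let $\gamma$ be a general point of this space. Let $b'$ be the colength of the submodule $d\chi_\gamma(\fg[[z]])\subset\cA$, that is, the least valuation of a maximal minor of $d\chi_\gamma$. It is finite because $\gamma$ is regular over $\C((z))$.

Choose a nondegenerate invariant form on $\fg$, and put $\Omega_y(u,v)=\langle y,[u,v]\rangle$ and $N=|R^+|$. Consider two polynomial maps $\fg\to\Lambda^{2N}\fg^*$: the power $\Omega_y^{\wedge N}$, and the contraction of a volume form with the gradients of $f_1,\dots,f_r$ at $y$. At a regular $y$ these gradients form a basis of the centralizer $\fg^y$~\cite{Ko}. So both forms are nonzero with kernel $\fg^y$, and they are proportional. The nonregular set has codimension at least two, so the ratio is a nonzero constant. Since $\gamma(0)\in J$, the form $\Omega_{\gamma(0)}$ has rank $2(N-b)$. Hence $z^b$ divides $\Omega_\gamma^{\wedge N}$, and $b'\ge b$.

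The differential of $\chi$ on our affine space has image
\[
d\chi_\gamma(\fz)+z\,d\chi_\gamma(\fg[[z]]).
\]
This contains $z^{b'+1}\cA$ and has codimension at least $r+b'-\dim\fz=k+b'$. By generic smoothness, modulo any large power of $z$ it is the tangent space to the closure of the image at a general point. An irreducible variety whose general tangent spaces contain a fixed linear subspace is invariant under translation by that subspace. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:support}
For every $\xi$ in the coroot lattice, the polynomial $\ell^k\,\Du_\xi^{\,b}P$ lies in the image of $A_*^\TT(Z_J)\to\C[\ell,\psi]$.
\end{lemma}

\begin{proof}
The torus $T\times\TT$ acts on $\fg((z))$, with weight $\alpha+j\psi+\ell$ on $z^j\fg_\alpha$. Its equivariant ring is $\mathsf H=\C[\ft][\ell,\psi]$. We view the affine roots as the elements $\alpha+j\psi\in\mathsf H$. The simple affine roots $\alpha_i$ are the simple roots of $R$, together with $\psi-\theta$ for the highest root $\theta$ of each simple factor. Affine reflections act on $\mathsf H$ and fix $\ell$ and $\psi$. We put $\partial_\beta=(1-s_\beta)/\beta$ for affine roots $\beta$ as well.

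\emph{Step 1: ideals of supported classes.} Let $\Iw=\mathfrak b+z\fg[[z]]$, where $\mathfrak b$ is the positive Borel subalgebra. Let $\fp_i$ be the sum of $\Iw$ and the root space of $-\alpha_i$. The lattice $\fp_i$ is stable under the reductive group $G_i$ generated by $T\times\TT$ and the root subgroups of $\pm\alpha_i$. Moreover $\fp_i=G_i\cdot\Iw$, so $\chi(\fp_i)\subset\cA$.

If $\Lambda$ is one of $\Iw$, $\fp_i$, $\fg[[z]]$, then $\Lambda\cap\chi^{-1}(Z_J)$ is a cylinder in $\Lambda$. Let $I(\Lambda)\subset\mathsf H$ be the image of its $T\times\TT$-equivariant Chow group. For $\Lambda\subset\Lambda'$, push-forward and refined pull-back give
\begin{equation}\label{eq:pp}
\prod(\text{weights of }\Lambda'/\Lambda)\cdot I(\Lambda)\subset I(\Lambda')\subset I(\Lambda).
\end{equation}
For a scheme acted on by a connected reductive group, the rational Chow group equivariant under a maximal torus is generated, as a module, by classes equivariant under the whole group~\cite[Theorem 6.7]{Br}. So the ideal $I(\fp_i)$ is generated by $s_{\alpha_i}$-invariants, and it is stable under $\partial_{\alpha_i}$. Likewise $I(\fg[[z]])$ is stable under all $\partial_\alpha$ with $\alpha\in R$. By~\eqref{eq:pp}, the ideal $I(\Iw)$ is stable under the operators
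\[
\sigma_if=-f-\partial_{\alpha_i}\bigl((\ell-\alpha_i)f\bigr)=s_{\alpha_i}f-\ell\,\partial_{\alpha_i}f .
\]

\emph{Step 2: a first supported class.} Write $\mathfrak b=\ft\oplus\fn_M\oplus\mathfrak u$, where $\mathfrak u$ is the nilradical of the standard parabolic subalgebra with Levi factor $\fm$. For $s\in\fz^\circ$ and $e\in O$, every element of $s+e+\mathfrak u$ is conjugate to $s+e$. Hence $\chi$ maps $\fz+\overline V+\mathfrak u+z\fg[[z]]$ into $Z_J$. The class of this subvariety of $\Iw$ is $\ell^k\widetilde P$, where $\widetilde P$ is homogeneous of degree $b$ and $\widetilde P\equiv P\pmod\ell$. Thus $\ell^k\widetilde P\in I(\Iw)$.

\emph{Step 3: Dunkl operators.} The affine Weyl group contains the translation $(t_\xi f)(x)=f(x+\psi\xi)$. Choose a reduced word $t_\xi=s_{\alpha_{i_1}}\cdots s_{\alpha_{i_n}}$, and put $\tau=\sigma_{i_1}\cdots\sigma_{i_n}$. Using $\partial_\beta s_\beta=-\partial_\beta$ we obtain
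\[
\tau\equiv\Bigl(1+\ell\sum_j\partial_{\beta_j}\Bigr)t_\xi\pmod{\ell^2},\qquad\beta_j=s_{\alpha_{i_1}}\cdots s_{\alpha_{i_{j-1}}}\alpha_{i_j}.
\]
The $\beta_j$ are the positive affine roots made negative by $t_\xi^{-1}$. We have $t_\xi^{-1}(\alpha+j\psi)=\alpha+(j-\alpha(\xi))\psi$, so exactly $\max(\alpha(\xi),0)$ of the $\beta_j$ have finite part $\alpha$. Also $\partial_{-\alpha}=-\partial_\alpha$. Therefore
\[
\tau-1\equiv\Du_\xi\pmod{(\ell,\psi)^2}.
\]
All these operators are $\C[\ell,\psi]$-linear and preserve the total degree, and $\Du_\xi$ maps $\mathsf H$ into $(\ell,\psi)$. So $(\tau-1)^b\widetilde P$ and $\Du_\xi^{\,b}P$ have degree $b$ and agree modulo $(\ell,\psi)^{b+1}$. They are therefore equal. This shows that $F=\ell^k\Du_\xi^{\,b}P\in\C[\ell,\psi]$ belongs to $I(\Iw)$.

\emph{Step 4: descent to $\cA$.} By~\eqref{eq:pp}, $F\prod_{\alpha>0}(\ell-\alpha)\in I(\fg[[z]])$. The divided difference operator of the longest element of $W$ takes this to $\pm|W|F$. So $F\in I(\fg[[z]])$.

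The Kostant section $\fc\to\fg$ of $\chi$~\cite{Ko} gives a section $\cA\to\fg[[z]]$. It is equivariant along the homomorphism $\TT\to T\times\TT$, $(t,u)\mapsto(\rho^\vee(t)^{-1},t,u)$. Refined pull-back along it takes $F$ to $F$, now supported on $Z_J$.
\end{proof}

\begin{prop}\label{prop:local}
The cylinder $Z_J$ has codimension $k+b$ and is defined modulo $z^{b+1}$. The form $B_J$ does not depend on $\xi$ or $V$, and
\[
[Z_J]=\frac{|W|}{|W_J|}\,e_O\,\ell^kB_J(\ell,\psi).
\]
\end{prop}

\begin{proof}
Choose $\xi$ with $P(\xi)\ne0$. By Lemma~\ref{lem:support}, the nonzero class $\ell^kB_J$ of degree $k+b$ is supported on $Z_J$. So $\operatorname{codim}Z_J\le k+b$. Lemma~\ref{lem:codim} now gives equality, and $b'=b$. Since $Z_J$ is irreducible, $[Z_J]$ is proportional to $\ell^kB_J$. It remains to find the coefficient of $\ell^k\psi^b$ in $[Z_J]$.

Put $X=\chi(\fz)\subset\fc$ and $W'=N_G(M)/M$. The map $\fz\to X$ is finite of degree $|W'|$, and $\prod d_i=|W|$. By~\eqref{eq:finite}, $[X]=|W|\ell^k/|W'|$.

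The variety $Z_J$ has codimension $b$ in $X\times z\cA$. By homotopy invariance its class there is pulled back from $A^\TT_*(X)=A_*^{\C^*}(X)[\psi]$. So it has the form
\[
\varepsilon\,\psi^b[X]+\sum_{j>0}\psi^{b-j}\zeta_j ,
\]
where $\zeta_j\in A_*^{\C^*}(X)$ has codimension $j$. In $\fc$ the class $\zeta_j$ becomes a multiple of $\ell^{k+j}$. Hence the coefficient we want is $\varepsilon|W|/|W'|$. Here $\varepsilon\psi^b$ is the class in $z\cA$ of the fibre of $Z_J$ over a general point $\chi(s)$, $s\in\fz^\circ$.

This fibre is reduced. It is the union of the closures of the sets $\chi(s+O'+z\fg[[z]])$, where $O'$ runs over the $|W'|/|W_J|$ conjugates of $O$ under $W'$. For $e\in O'$ the operator $\operatorname{ad}(s+e)$ is invertible on $\fg/\fm$. So, conjugating order by order in $z$, we may replace $z\fg[[z]]$ by $z\fm[[z]]$. The map $\ft/W_M\to\fc$ is \'etale at $s$. It therefore identifies the arcs centred at $s$ with those centred at $\chi(s)$, compatibly with the rescaling of $z$. The pieces of the fibre become $z\fz[[z]]\times Z_{O'}$, and each has class $e_O\psi^b$.

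These pieces are distinct. Indeed, the Kazhdan--Lusztig map sends $O'$ to the conjugacy class in $W_M$ of the local monodromy of the cameral cover of a general point of $Z_{O'}$, and this map is injective by a theorem of Yun~\cite{Yun}. Thus $\varepsilon=e_O|W'|/|W_J|$.
\end{proof}

As a check, take $J=\{0\}$. Then $Z_J=\bigoplus z^{d_i}\C[[z]]$ and $P=\prod_{\alpha>0}\alpha$. The proposition gives $B_J=\prod_i\prod_{0<j<d_i}(\psi+d_i\ell/j)$, which agrees with the known Dunkl norm of $P$ (see~\cite{DJO}).

\subsection{The constants $e_O$}

Let $\fg$ be $\mathfrak{sl}_N$, $\mathfrak{sp}_N$ or $\mathfrak{so}_N$, and let $O$ have Jordan blocks $\mu_1\ge\dots\ge\mu_q$. Put
\[
s_j=\mu_1+\dots+\mu_j,\qquad v(d)=\min\{j\mid s_j\ge d\}.
\]
As basic invariants take the nonzero coefficients $a_d$, $d>0$, of $\det(y-\gamma)=\sum a_dy^{N-d}$. For $\mathfrak{so}_N$ with $N$ even, replace $a_N$ by its square root, the Pfaffian. Put $v_i=v(d_i)$, except that $v_i=q/2$ for the Pfaffian.

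\begin{prop}\label{prop:const}
(1) For any simple $\fg$, the regular and subregular orbits have $e_O=1$, and the zero orbit has $e_O=\prod(d_i-1)!$.

(2) For $\mathfrak{sl}_N$ and $\mathfrak{sp}_N$ one has $e_O=\prod(v_i-1)!$.

(3) For $\mathfrak{so}_N$, let $I=\{j\text{ odd}\mid s_j\text{ even}\}$. Then
\[
e_O=\epsilon\prod_i(v_i-1)!\,\prod_{j\in I}2j,
\]
where $\epsilon=\frac12$ if all $\mu_j$ are even, and $\epsilon=1$ otherwise.
\end{prop}

\begin{proof}
(1) For the regular orbit $Z_O=z\cA$. For a subregular $e$, the hypersurface $Z_O\subset z\cA$ is defined modulo $z^2$, so it is given by the linear condition $a'(0)\in\operatorname{Im}d\chi_e$. The zero orbit was described above.

(2) Write $\gamma=e+z\eta$. Row and column operations over $\C[y]$ in each Jordan block bring $y-e$ to $\operatorname{diag}(y^{\mu_1},\dots,y^{\mu_q},1,\dots,1)$. Expanding the determinant shows that the coefficient of $z^j$ in $\det(y-\gamma)$ is divisible by $y^{N-s_j}$ for $j\le q$. Thus, for all three types,
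\[
Z_O\subset\Lambda=\bigoplus_i z^{v_i}\C[[z]].
\]
We compare codimensions. Let $\sigma=\sum_{0\le j<q}(N-s_j)$, let $q_1$ be the number of odd parts, and let $w$ be the number of $j<q$ with $s_j$ odd. Then
\[
\begin{array}{c|ccc}
&\mathfrak{sl}_N&\mathfrak{sp}_N&\mathfrak{so}_N\\\hline
\dim\fg^e&2\sigma-N-1&\sigma-(N-q_1)/2&\sigma-(N+q_1)/2\\
\sum v_i&\sigma-1&(\sigma+w)/2&(\sigma+w-q)/2
\end{array}
\]
For $\mathfrak{sp}_N$ we have $w=q_1/2$. For $\mathfrak{so}_N$ we have $s_j\equiv j\pmod2$ except in the middle of each of the $(q-q_1)/2$ pairs of even parts, so $w=\lfloor q/2\rfloor+(q-q_1)/2-2|I|$. Since $\operatorname{codim}Z_O=r+b=(\dim\fg^e+r)/2$, we get $Z_O=\Lambda$ for $\mathfrak{sl}_N$ and $\mathfrak{sp}_N$. This proves (2). For $\mathfrak{so}_N$ we get that $Z_O$ has codimension $|I|$ in $\Lambda$.

(3) Let $c_j$ be the coefficient of $z^j$ in $a_{s_j}$, with $c_0=1$. Consider a maximal run $\mu_{i+1}=\dots=\mu_{i+2m}$ of equal even parts with $i$ even. The set $I$ consists of the odd indices in such runs. The expansion above gives
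\begin{equation}\label{eq:edge}
c_it^{2m}+c_{i+1}t^{2m-1}+\dots+c_{i+2m}=\det(t\Pi-X).
\end{equation}
Here $X$ is the matrix of $\eta(0):\ker e\to\operatorname{coker}e$ on the first $i+2m$ Jordan blocks, and $\Pi$ is the projector onto the last $2m$ of them.

Choose blocks of different sizes to be orthogonal. The orthogonal form pairs $\ker e$ with $\operatorname{coker}e$ by a block diagonal matrix $\Omega$, which is skew on the parts of each even size. The matrix $\Omega X$ is skew because $\eta(0)\in\mathfrak{so}_N$. So $\Omega(t\Pi-X)$ is skew, and~\eqref{eq:edge} is a square:
\[
(\beta_it^m+\beta_{i+2}t^{m-1}+\dots+\beta_{i+2m})^2 .
\]
Join adjacent runs into chains, choosing signs so that adjacent runs share the same $\beta$. For a chain starting at $0$, normalize $\beta_0=1$. For a chain ending at $q$, let $\beta_q$ be the coefficient of $z^{q/2}$ in the Pfaffian. If a chain does both, then all parts are even, and the last equality holds only up to a sign, which gives two components.

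The $\beta$'s and the remaining coordinates give a finite parametrization of an irreducible subvariety of codimension $|I|$ in $\Lambda$ containing $Z_O$. This subvariety is therefore $Z_O$. Each chain without a normalization contributes a factor $2$ to the degree of the parametrization. The coordinates $c_j$ and $\beta_j$ have weights $j\psi$ and $j\psi/2$. By~\eqref{eq:finite}, each chain contributes to $e_O$ the product of $2j$ over its odd indices $j$, halved when all parts are even.
\end{proof}

For $\mathrm{GL}(n)$ the whole class can be read off in the same way. A Jordan class is a list of partitions $\mu^1,\dots,\mu^t$ of total size $n$, one for each eigenvalue. The group $W_J$ permutes equal partitions. Put $n_j^c=\sum_{i>j}\mu_i^c$ and $n_j=\sum_cn_j^c$. Consider the characteristic polynomials whose coefficient of $z^j$ is divisible by $\prod_c(y-y_c)^{n_j^c}$ for all $j$, for some $y_1,\dots,y_t$. They are parametrized by the $y_c$ and the quotients, by a finite map of degree $|W_J|$. The image contains $Z_J$ and has codimension $n-t+\sum_{j\ge1}n_j=k+b$, so it equals $Z_J$. By~\eqref{eq:finite},
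\begin{equation}\label{eq:gl}
[Z_J]=\frac{n!}{|W_J|}\,\ell^{\,n-t}\prod_{j\ge1}\prod_{i=0}^{n_j-1}\bigl((n-i)\ell+j\psi\bigr).
\end{equation}

\section{Space of cameral covers}\label{sec:covers}

Let $\nu$ be the universal curve over $\cM$. The stack $\PM$ is the quotient by $\C^*$ of the complement of the zero section in $\bigoplus_i\nu_*\omega_\nu^{d_i}$. This complement is the $\C^*$-torsor of the line bundle $\cL$. Put $L=\omega_\pi\otimes\pi^*\cL^{-1}$, so that $c_1(L)=\ell$. The universal $a_i$ is a section of $L^{d_i}$ on $\cC$.

A change of the trivialization of $L$ and of the local coordinate acts on Taylor series by $a_i(z)\mapsto u(z)^{d_i}a_i(w(z))$. These substitutions preserve $Z_J$, because $J$ is a cone. On jets of fixed positive order they form a group $\Gamma$, which is the semidirect product of $\TT$ and a unipotent group.

Over $\PMo$, the bundle of relative $b$-jets of $\bigoplus L^{d_i}$ has structure group $\Gamma$. Its graded pieces are $L^{d_i}\otimes\omega_\pi^j$. So $Z_J$ defines a closed substack of this bundle, whose class is the polynomial $[Z_J]$ evaluated at $\ell=c_1(L)$ and $\psi=c_1(\omega_\pi)$. Let $Y_J$ be its preimage under the jet of $a$. If $Y_J$ has codimension $k+b$ and is generically reduced, then
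\begin{equation}\label{eq:pull}
[Y_J]=[Z_J](\ell,\psi).
\end{equation}

For $b\le1$ this construction extends to all of $\cC$. Define the derivative $a'$ by means of $d:\mathcal O_\cC\to\Omega_\pi\to\omega_\pi$ and local generators of $L$ and $\omega_\pi$. A change of generators acts by
\[
(a_i,a_i')\mapsto\bigl(u^{d_i}a_i,\ w\,u^{d_i}(a_i'+d_i a_iu'/u)\bigr),
\]
with $u,w$ units. This is the action of $\Gamma$ on $1$-jets, and it makes sense at the nodes.

Serre duality gives the following standard fact.

\begin{lemma}\label{lem:sep}
Let $\Sigma$ be smooth, $d\ge2$, and $E$ an effective divisor. The restriction $H^0(\omega_\Sigma^d)\to H^0(\omega_\Sigma^d|_E)$ is onto if $\deg E<(d-1)(2g-2)$. If $\deg E=2$, it is onto unless $g=d=2$ and $E$ is canonical.
\end{lemma}

The components $a_i$ with $d_i=1$ come from the centre of $\fg$. They enter neither $\Delta$ nor the equations of $Z_J$, so we ignore them in all transversality arguments.

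\begin{proof}[Proof of Theorem~\ref{th:strata}]
Put $c=k+b$. Since $2(b+1)<2g-2$, Lemma~\ref{lem:sep} shows that the $b$-jets of $a$ at any two distinct points can be prescribed arbitrarily.

Using one point, we see that $Y_J$ is reduced and irreducible of codimension $c$. So~\eqref{eq:pull} holds. Using two points, we see that the pairs of distinct points of $Y_J$ in one fibre of $\pi$ form a space of dimension $\dim\PMo+2-2c$. As $c\ge2$, this is less than $\dim Y_J=\dim\PMo+1-c$. Hence $\pi$ maps $Y_J$ birationally onto $D_J$. Now apply $\pi_*$ to~\eqref{eq:pull} and use Proposition~\ref{prop:local}.
\end{proof}

\section{Components of the discriminant divisor}\label{sec:comp}

Over $\PMo$, let $Y\subset\cC$ be the substack defined by $\Delta(a)=\Delta(a)'=0$. We define $D$ as the push-forward of the closure of the cycle $[Y]$. The discriminant of a polynomial is, up to sign, the norm of its derivative. So $D$ is the branch divisor of the family of zeros of $\Delta(a)$, as in~\cite{KZ,Bas}. We write $\fc_o^\circ$ for the rank one stratum attached to $o$.

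If $s\in\ft$ has stabilizer $W_s$, then $\ft/W_s\to\fc$ is \'etale at $s$. So $\Delta$ is a local coordinate along $\fc_o^\circ$. Along a rank two stratum $\fc_S^\circ$ the stabilizer is dihedral, and
\begin{equation}\label{eq:dihedral}
\Delta=\text{unit}\cdot(q^2-p^{m_S}),
\end{equation}
where $p,q$ are local coordinates transverse to the stratum. The other strata in $\{\Delta=0\}$ have codimension at least three.

\subsection{Decomposition into components}

Call a covector on $\fc$ \emph{quadratic} if it is a combination of the $df_i$ with $d_i=2$.

\begin{lemma}\label{lem:quad}
Suppose that all conormal vectors at a general point of a stratum of positive rank are quadratic. Then the corresponding subsystem is a union of irreducible components of $R$ of type $A_1$.
\end{lemma}

\begin{proof}
Strata are products over the simple factors, so we may assume that $\fg$ is simple. The only quadratic basic invariant is then the Killing form. So the stratum has rank one, and the Killing form is constant on a root hyperplane. Since the form is definite on the real points of $\ft$, this hyperplane is zero.
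\end{proof}

\begin{lemma}\label{lem:mult}
Over $\PMo$, the stack $Y$ has pure codimension two, and $[Y]=\sum[Y_o]+\sum m_S[Y_S]$. Each $Y_S$ is irreducible. So is each $Y_o$, unless $g=2$ and $o$ is the root system of a factor $\mathfrak{sl}_2$.
\end{lemma}

\begin{proof}
Every component of $Y$ has codimension at most two. The evaluation $a\mapsto a(x)$ is a linear surjection. So the preimage of a stratum of $\fc$ is smooth and irreducible, of the same codimension as the stratum. Hence each component of $Y$ either equals some $Y_S$ or lies generically over some $\fc_o^\circ$.

Along $Y_S$, by~\eqref{eq:dihedral}, the ideal of $Y$ is
\[
(q^2-p^m,\ 2qq'-mp^{m-1}p'),\qquad m=m_S .
\]
At a general point of $Y_S$ the values $p',q'$ are general, by Lemma~\ref{lem:sep}. The second equation gives $q=(mp'/2q')p^{m-1}$, and the first becomes a unit times $p^m$. So the multiplicity is $m$.

Now fix $(\Sigma,x)$ and the value $a(x)\in\fc_o^\circ$. The remaining equation $d\Delta(a'(x))=0$ is affine linear in $a$. By Lemma~\ref{lem:sep} its linear part is nonzero, unless $g=2$, $x$ is a Weierstrass point, and $d\Delta$ is quadratic at $a(x)$. Away from this exceptional set we obtain one reduced irreducible component of codimension two.

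By Lemma~\ref{lem:quad}, the exceptional set has codimension at least three, unless $o$ comes from a factor $\mathfrak{sl}_2$. In that case there is a second component, on which the corresponding quadratic differential vanishes at a Weierstrass point $x$. In general this zero is exactly double. Then the two equations of $Y$ have independent differentials, so this component is also generically reduced.
\end{proof}

\begin{lemma}\label{lem:bir}
Assume that $g\ge3$ or that $\fg$ has no factor $\mathfrak{sl}_2$. Then $\pi$ maps the components of $Y$ birationally onto distinct divisors.
\end{lemma}

\begin{proof}
Three general points of $\Sigma$ impose independent conditions on $H^0(\omega_\Sigma^d)$ for $d\ge2$. So the locus $\Delta(a)\equiv0$ has codimension at least three, and $\pi$ is generically finite on each component of $Y$.

Fix a general $\Sigma$ and a general point $(x,a)$ of a component of $Y$. There is a nonzero conormal vector $\theta$ to the stratum at $a(x)$ with $\theta(a'(x))=0$. In rank one it is $d\Delta$. In rank two it is a general conormal vector, because $a'(x)$ is general. If $(\dot x,\dot a)$ is tangent to the component, then $\dot a(x)+\dot x\,a'(x)$ is tangent to the stratum. So the image hypersurface in $\MS$ has tangent hyperplane $\theta(\dot a(x))=0$.

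If the lemma fails, a general point $a$ of one of these hypersurfaces has two preimages $x\ne x_1$. Each is a general point of its component. The functionals $\theta(\dot a(x))$ and $\theta_1(\dot a(x_1))$ are then proportional. By Lemma~\ref{lem:sep} this forces $g=2$ and $\theta$ quadratic. Lemma~\ref{lem:quad} then gives a factor $\mathfrak{sl}_2$, a contradiction.
\end{proof}

\subsection{Classes of the components}

\begin{proof}[Proof of Theorem~\ref{th:div}]
By Lemmas~\ref{lem:mult} and~\ref{lem:bir}, only the two class formulas remain.

We first show that there are no boundary corrections. On a stable curve $\Sigma$ the bundle $\omega_\Sigma^d$ is globally generated for $d\ge2$. So for a general $a$ the section $\Delta(a)$ does not vanish at the nodes, and by generic smoothness its zeros are simple. Therefore the closed set $\pi(\{\Delta(a)=\Delta(a)'=0\})$ contains no boundary divisor. Remove its intersection with the boundary from $\PM$. This has codimension at least two, so the Picard group does not change. On the rest, the loci $Y_J$ with $k+b=2$ lie over smooth curves, and we can use the extension of~\eqref{eq:pull} over the nodes.

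Mumford's formula $\pi_*\psi^2=\kappa$~\cite{Mu} gives
\begin{equation}\label{eq:push}
\pi_*\ell^2=\kappa-4(g-1)\phi,\qquad\pi_*(\ell\psi)=\kappa-2(g-1)\phi .
\end{equation}
If $O$ is zero or regular, then $W_J=N_G(M)/M$. So $|W|/|W_J|$ is $|W_M|$ times the number of conjugates of $R_M$.

\textbf{1) The class of $D_S$.} Take $R_M=S$ and $O$ regular. Then $k=2$, $b=0$ and $Z_J=\{a(0)\in\overline{\fc_S^\circ}\}$. Evaluation is smooth, so $Y_J=Y_S$ with its reduced structure. Proposition~\ref{prop:local} gives $[Y_S]=2m_Sn_S\,\ell^2$. Now use~\eqref{eq:push}.

\textbf{2) The class of $D_o$.} Take $R_M=\{\pm\alpha\}$ with $\alpha\in o$, and $O=0$. Then $k=b=1$, $e_O=1$ and $P=\alpha$. At a point of $J$ the image of $d\chi$ is a proper subspace containing the tangent space of $\fc_o^\circ$, so it equals that tangent space. Hence $Z_J$ is the closure of the set of arcs tangent to $\fc_o^\circ$.

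Every component of $Y_J$ has codimension at most two and lies in $Y$. No $Y_S$ is among them, because a general point of $Y_S$ has a general $1$-jet over $\fc_S^\circ$. Over $\fc_o^\circ$ the stacks $Y_J$ and $Y$ coincide. So $[Y_J]=[Y_o]$ by Lemma~\ref{lem:mult}.

On the Cartan subalgebra of a simple factor, the operator $\xi\mapsto\sum_{\beta>0}\beta(\xi)\beta^\vee$ commutes with $W$, so it is a scalar. Its trace is the number of roots of that factor, so the scalar is the Coxeter number. Therefore $\Du_\xi\alpha=(\psi+h_o\ell)\,\alpha(\xi)$, and
\[
[Y_o]=|o|\,\ell\,(h_o\ell+\psi).
\]
Now use~\eqref{eq:push} again.
\end{proof}

\section{Isotypic Hodge classes}\label{sec:hodge}

\begin{proof}[Proof of Theorem~\ref{th:hodge}]
Let $p:\widehat\cC\to\cC$ be the universal cameral cover, which lies in the total space of $\ft\otimes L$. By Chevalley's theorem, $\C[\ft]=\C[\ft]^W\otimes\bigoplus_j\cH_j$, and $\bigoplus_j\cH_j$ is the regular representation of $W$. So $p$ is finite and flat, and $p_*\mathcal O_{\widehat\cC}=\bigoplus_j\cH_j\otimes L^{-j}$. Duality for $p$ gives
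\[
p_*\omega_{\pi\circ p}=\bigoplus_j\cH_j^*\otimes L^j\otimes\omega_\pi .
\]
Representations of $W$ are self-dual, so
\[
\operatorname{Hom}_W(E,\widehat{\mathbb E})\simeq\bigoplus_j\bigl(\pi_*\omega_\pi^{j+1}\otimes\cL^{-j}\bigr)^{\oplus m_j(E)} .
\]
By~\cite{Mu}, $c_1(\pi_*\omega_\pi^{j+1})=\lambda+\frac12j(j+1)\kappa$. For $j\ge1$ this bundle has rank $(2j+1)(g-1)$. Since $\sum_jm_j(E)=\dim E$, the formula follows.
\end{proof}

For $\mathrm{GL}(n)$ and the permutation representation $E$, this bundle is the Hodge bundle of the spectral cover, and $m_j(E)=1$ for $0\le j<n$. This recovers~\cite[Theorem 3]{Bas}.

\end{document}
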